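\documentclass[12pt]{amsart}
\usepackage{fullpage, amssymb, hyperref}

\title[Cuspidality and strong cuspidality]{On Cuspidality and Strong Cuspidality for General Linear Groups over Discrete Valuation Rings: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50, 20C15, 20G25}
\keywords{Cuspidal representations; general linear groups; local rings}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{theorema}{Theorem~A}
\newtheorem*{theoremb}{Theorem~B}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Oh}{\mathfrak{o}}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\p}{\varpi}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
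\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{abstract}
Let $\Oh_k$ be a finite quotient of the ring of integers of a non-Archimedean local field.
Aubert, Onn, Prasad and Stasinski proved that strongly cuspidal representations of $\GL_n(\Oh_k)$ are cuspidal, and that the converse holds for prime $n$.
We give a short self-contained proof.
Its one substantial step, the existence of vectors fixed by a unipotent radical, is reduced to computing a single trace.
The same trace also yields the known primary decomposition of the irreducible representations of $\GL_n(\Oh_k)$.
\end{abstract}

\maketitle

\section{Introduction}

In the character theory of $\GL_n(\Fq)$, which goes back to Green \cite{Green}, the basic objects are the cuspidal representations, those that parabolic induction does not reach.
Let $\Oh$ be the ring of integers of a non-Archimedean local field $F$, with uniformizer $\p$ and residue field $\Fq$, and put $\Oh_k=\Oh/\p^k\Oh$.
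For $\GL_n(\Oh_k)$ with $k\geq 2$, two analogues of cuspidality are in use.
The first comes from Carayol's construction of supercuspidal representations of $\GL_n(F)$ \cite{Carayol}.
The smallest congruence subgroup attaches to an irreducible representation $\rho$ a similarity class $\Omega(\rho)\subset M_n(\Fq)$, and $\rho$ is \emph{strongly cuspidal} if this class has irreducible characteristic polynomial.
The second is due to Aubert, Onn, Prasad and Stasinski \cite{AOPS}.
They call $\rho$ \emph{cuspidal} if none of its twists is reached by the geometric or infinitesimal induction functors of \cite{Onn}.
Both definitions are recalled in Section~\ref{sec:defs}.
The purpose of this article is to give a simpler proof of the main theorem of \cite{AOPS}, which is Theorem~A there.

\begin{theorema}
Let $n\geq 2$ and $k\geq 1$.
For irreducible representations of $\GL_n(\Oh_k)$, strong cuspidality implies cuspidality.
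If $n$ is prime, the two properties are equivalent.
\end{theorema}

The difficulty lies in one assertion: if the characteristic polynomial of $\Omega(\rho)$ is a product of two coprime non-constant factors, then $\rho$ has a non-zero vector fixed by the unipotent radical $U$ of the corresponding parabolic subgroup.
In \cite[Proposition~4.4]{AOPS} such a vector is built in $k$ stages.
Each stage passes to a new subquotient of the group, identifies the dual of an abelian normal subgroup of it with $M_n(\Fq)$, computes an action on this dual, and solves a linear equation in order to correct the vector found so far.
That paper points to an earlier result of the same kind for $\GL_n(F)$, due to Kutzko \cite[Proposition~4.6]{Kutzko}.

The assertion is also part of the primary decomposition of representations, which has been approached in several ways.
Hill's Jordan decomposition \cite[Theorem~2.13]{Hill} uses Hecke algebra isomorphisms in the style of Howe and Moy \cite{HM}.
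Crisp, Meir and Onn \cite[Theorem~4.1]{CMO2} use their variant of the Harish-Chandra functors and its compatibility with Clifford theory \cite{CMO1}.
See also \cite[Theorem~D]{OPS} and, for even $k$, \cite{Chen}.

The proof in Section~\ref{sec:comparison} does not construct a fixed vector.
Let $E$ be the projection onto a suitable eigenspace of the smallest congruence subgroup $N$.
For $u\in U$, the trace of $E\rho(u)$ equals the rank of $E$ if $u\in N$, and one conjugation shows that it is zero if $u\notin N$.
Hence $\sum_{u\in U}\rho(u)\neq 0$, which is the assertion.
There is no induction on $k$, and nothing is used beyond linear algebra and Frobenius reciprocity.

The exact value of the trace gives more.
In Section~\ref{sec:primary}, which is not needed for Theorem~A, a dimension count turns it into the following form of the primary decomposition.
Only the proof is offered as new.

\begin{theoremb}
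Let $k\geq 2$ and $0<m<n$.
Let $\Omega_1\subset M_m(\Fq)$ and $\Omega_2\subset M_{n-m}(\Fq)$ be similarity classes with coprime characteristic polynomials, and let $\Omega$ be the class of $\diag(A_1,A_2)$, where $A_i\in\Omega_i$.
Geometric induction is a bijection from pairs of irreducible representations of $\GL_m(\Oh_k)$ and $\GL_{n-m}(\Oh_k)$ with classes $\Omega_1$ and $\Omega_2$ onto irreducible representations of $\GL_n(\Oh_k)$ with class $\Omega$, all taken up to isomorphism.
\end{theoremb}

\begin{remark*}
The principle behind the vanishing is classical: a trace is zero if some conjugation multiplies it by a scalar other than $1$.
It is familiar from Heisenberg groups and from Gallagher's good conjugacy classes \cite{Gallagher}, and vanishing results of this type are a standard tool in computing supercuspidal characters (see \cite{AS} and the references there).
Commutators between congruence subgroups of complementary depths also drive the induction in \cite{AOPS}, and the elementary steps in Section~\ref{sec:proofA} follow that paper.
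The contribution here is to use those commutators inside a trace, where each element of $U$ can be treated on its own.
\end{remark*}

\section{Notation and preliminaries}\label{sec:prelim}

Representations are complex and finite dimensional.
Put $G=\GL_n(\Oh_k)$.
A bar denotes reduction modulo $\p$.
We write $\tr$ for the trace of a matrix over $\Fq$ and $\Tr$ for the trace of a complex operator.
In this section $k\geq 2$, and $n=1$ is allowed.

\subsection{The similarity class of a representation}
For $y\in M_n(\Fq)$, the matrix $\p^{k-1}y\in M_n(\Oh_k)$ is well defined, and
\[
N=\{1+\p^{k-1}y \mid y\in M_n(\Fq)\}
\]
is a normal subgroup of $G$ isomorphic to the additive group $M_n(\Fq)$.
Fix a non-trivial additive character $\psi$ of $\Fq$.
The trace form is non-degenerate, so the characters of $N$ are
\[
\psi_A(1+\p^{k-1}y)=\psi(\tr(Ay)),\qquad A\in M_n(\Fq).
\]
A representation $(\rho,V)$ of $G$ splits as $V=\bigoplus_A V_A$, where $N$ acts on $V_A$ through $\psi_A$.
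Let $E_A$ be the projection onto $V_A$ in this decomposition.
For $g\in G$ we have
\begin{equation}\label{eq:permute}
\rho(g)V_A=V_{\bar gA\bar g\inv}.
\end{equation}
Thus, for irreducible $\rho$, the set $\Omega(\rho)=\{A\mid V_A\neq 0\}$ is one similarity class.
Its characteristic polynomial is denoted by $f_\rho$.

\subsection{Twists}\label{sec:twists}
The class of a linear character $\theta$ of $G$ has one element, which is therefore a scalar $a$.
Then $\Omega(\rho\otimes\theta)=\Omega(\rho)+a$.
Every $a\in\Fq$ arises from a character $\theta=\chi\circ\det$.
Indeed $\det(1+\p^{k-1}y)=1+\p^{k-1}\tr y$, so one can take for $\chi$ any extension of $1+\p^{k-1}t\mapsto\psi(at)$ to $\Oh_k^\times$.

\section{Induced series and cuspidality}\label{sec:defs}

From now on $n\geq 2$.

\subsection{The two induced series}
For $0<m<n$, consider block matrices of type $(m,n-m)$, and let
\[
P_m=\left\{\begin{pmatrix}*&*\\0&*\end{pmatrix}\in G\right\},\qquad
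U_m=\left\{\begin{pmatrix}1&*\\0&1\end{pmatrix}\in G\right\}.
\]
Inflation from $P_m/U_m=\GL_m(\Oh_k)\times\GL_{n-m}(\Oh_k)$ to $P_m$, followed by induction to $G$, is \emph{geometric induction}.
For a non-zero proper submodule $L\subset\Oh_k^n$, let $P_L$ be its stabilizer in $G$ and $U_L$ its pointwise stabilizer.
Inflation from $P_L/U_L=\Aut_\Oh(L)$ to $P_L$, followed by induction to $G$, is \emph{infinitesimal induction}.
(In \cite{AOPS} one $L$ is chosen in each isomorphism class.
This changes nothing, as isomorphic submodules are $G$-conjugate by the elementary divisor theorem.)

The irreducible constituents of the representations so obtained form the \emph{geometrically} and \emph{infinitesimally induced series}.
By Frobenius reciprocity, an irreducible $(\rho,V)$ belongs to the first if and only if $V^{U_m}\neq 0$ for some $m$, and to the second if and only if $V^{U_L}\neq 0$ for some $L$.

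\subsection{The two notions of cuspidality}
\begin{defn}
Let $(\rho,V)$ be an irreducible representation of $G$.
\begin{enumerate}
\item It is \emph{cuspidal} if no twist $\rho\otimes(\chi\circ\det)$ belongs to either induced series.
\item For $k\geq 2$, it is \emph{strongly cuspidal} if $f_\rho$ is irreducible.
For $k=1$, it is \emph{strongly cuspidal} if it is cuspidal in the classical sense, that is, $V^{U_m}=0$ for all $m$.
\end{enumerate}
\end{defn}

\begin{remark*}
Two conventions implicit in \cite{AOPS} have been made explicit.
The case $n=1$ is excluded, since there every representation is a twist of the trivial one.
Twists are by characters $\chi\circ\det$, as in the proof in \cite{AOPS}.
For $k\geq 2$ our proof applies unchanged if all linear characters are allowed, by Section~\ref{sec:twists}.
For $k=1$ the only other linear character is the sign character of $\GL_2(\mathbf F_2)$, which is classically cuspidal and so cannot be allowed.
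\end{remark*}

\section{Comparison of the two notions}\label{sec:comparison}

\subsection{A trace computation}
Let $k\geq 2$, let $(\rho,V)$ be a representation of $G$, and let $A\in M_n(\Fq)$.

\begin{lemma}\label{lem:vanish}
Let $g=1+\p^ib\in G$, where $b\in M_n(\Oh_k)$ and $0\leq i\leq k-2$.
If $\bar b$ does not commute with $A$, then $\Tr(E_A\rho(g))=0$.
\end{lemma}

\begin{proof}
For $c\in M_n(\Oh_k)$, put $x=1+\p^{k-1-i}c$.
Since $\bar x=1$, we have $x\in G$, and $\rho(x)$ commutes with $E_A$ by \eqref{eq:permute}.
From $xg-gx=\p^{k-1}(cb-bc)$ and $\bar x=1$ we get
\[
xgx\inv=(1+\p^{k-1}y)\,g,\qquad\text{where } y=(\bar c\bar b-\bar b\bar c)\bar g\inv.
\]
Therefore
\[
\Tr(E_A\rho(g))=\Tr(E_A\rho(xgx\inv))=\psi(\tr(Ay))\,\Tr(E_A\rho(g)).
\]
As $g$ commutes with $b$, we have $\tr(Ay)=\tr\bigl(\bar c\,\bar g\inv(\bar bA-A\bar b)\bigr)$.
This is a non-zero linear function of $\bar c$, so $c$ can be chosen with $\psi(\tr(Ay))\neq 1$.
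\end{proof}

\begin{prop}\label{prop:trace}
Suppose that $A=\diag(A_1,A_2)$, where $A_1\in M_m(\Fq)$ and $A_2\in M_{n-m}(\Fq)$ have coprime characteristic polynomials $f_1$ and $f_2$.
Let $U=U_m$, and let $e_U=|U|\inv\sum_{u\in U}\rho(u)$ be the projection onto $V^U$.
Then
\[
\Tr(E_Ae_U)=\frac{\dim V_A}{[U:U\cap N]}.
\]
In particular, if $V_A\neq 0$ then $V^U\neq 0$.
\end{prop}

\begin{proof}
If $u\in U\cap N$, then $\psi_A(u)=1$, so $\Tr(E_A\rho(u))=\dim V_A$.
Any other $u\in U$ is of the form $1+\p^ib$ with $0\leq i\leq k-2$ and $\bar b=\left(\begin{smallmatrix}0&z\\0&0\end{smallmatrix}\right)\neq 0$.
If $\bar b$ commuted with $A$, then $A_1z=zA_2$, whence $zf_1(A_2)=f_1(A_1)z=0$.
This is impossible, because $f_1(A_2)$ is invertible.
So $\Tr(E_A\rho(u))=0$ by Lemma~\ref{lem:vanish}.
Now average over $U$.
\end{proof}

\subsection{Proof of Theorem A}\label{sec:proofA}
If $k=1$, then $U_L$ contains a conjugate of $U_{\dim L}$, and the determinant is trivial on every $U_m$.
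So both notions say that $V^{U_m}=0$ for all $m$.
Assume that $k\geq 2$, and let $(\rho,V)$ be irreducible.
By Section~\ref{sec:twists}, twisting affects neither notion.

Suppose that $\rho$ is not cuspidal.
After a twist, $V$ has a non-zero vector fixed by some $U_m$ or some $U_L$.
In the second case $\bar L\neq\Fq^n$ by Nakayama's lemma, so after conjugation $\bar L\subset\Fq^{n-1}\oplus 0$, and then $U_L\supset U_{n-1}\cap N$.
In both cases, therefore, some $U_m\cap N$ fixes a non-zero vector, and so $\psi_A$ is trivial on $U_m\cap N$ for some $A\in\Omega(\rho)$.
This says that the lower left block of $A$ is zero.
Hence $f_\rho$ is reducible, and $\rho$ is not strongly cuspidal.

Now suppose that $\rho$ is cuspidal.
If $f_\rho$ had a root in $\Fq$, then after a twist $\Omega(\rho)$ would consist of singular matrices, and would contain a matrix $A$ whose last row is zero.
For $L=\Oh_k^{n-1}\oplus\p\Oh_k$, the group $U_L$ consists of the elements $1+\p^{k-1}y$ with $y$ zero outside the last column.
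For these $\tr(Ay)=0$, so $0\neq V_A\subset V^{U_L}$, a contradiction.

If $f_\rho=f_1f_2$ with $f_1$ and $f_2$ monic, coprime and non-constant, then $\Fq^n=\ker f_1(B)\oplus\ker f_2(B)$ for $B\in\Omega(\rho)$.
So $\Omega(\rho)$ would contain a matrix $A$ as in Proposition~\ref{prop:trace}, and $V^{U_m}\neq 0$, again a contradiction.

Thus $f_\rho=h^r$ with $h$ irreducible of degree greater than $1$.
If $n=r\deg h$ is prime, then $r=1$, and $\rho$ is strongly cuspidal.
\qed

\section{The primary decomposition}\label{sec:primary}

\begin{proof}[Proof of Theorem B]
Write $P=P_m$ and $U=U_m$.
Counting matrices gives
\begin{equation}\label{eq:index}
[G:P]=[\bar G:\bar P]\,q^{(k-1)m(n-m)}=[\bar G:\bar P]\,[U:U\cap N].
\end{equation}
Fix $A=\diag(A_1,A_2)$ with $A_i\in\Omega_i$, and let $X$ be the set of all matrices $\left(\begin{smallmatrix}B_1&*\\0&B_2\end{smallmatrix}\right)$ over $\Fq$ with $B_i\in\Omega_i$.
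Conjugating $A$ by $\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ places $zA_2-A_1z$ in the upper right block.
The map $z\mapsto zA_2-A_1z$ is injective, as seen in the proof of Proposition~\ref{prop:trace}, hence bijective.
So $X$ is the $\bar P$-orbit of $A$.
The centralizer of $A$ in $\bar G$ preserves $\ker f_1(A)=\Fq^m\oplus 0$ and so lies in $\bar P$.
It follows that $|\Omega|=[\bar G:\bar P]\,|X|$.

Let $(\rho,V)$ be irreducible with class $\Omega$.
The space $V_X=\bigoplus_{B\in X}V_B$ is $P$-stable, and $\sigma=(V_X)^U$ is a representation of $P/U$.
Conjugation by $P$ fixes $e_U$ and permutes the $E_B$, $B\in X$, transitively.
So $\dim\sigma=\sum_{B\in X}\Tr(E_Be_U)=|X|\Tr(E_Ae_U)$.
By Proposition~\ref{prop:trace} and \eqref{eq:index},
\[
[G:P]\dim\sigma=[\bar G:\bar P]\,|X|\dim V_A=|\Omega|\dim V_A=\dim V.
\]
Frobenius reciprocity turns the non-zero $P$-map $\sum_{B\in X}E_Be_U\colon V\to\sigma$ into an embedding $V\to\Ind_P^G\sigma$, and by the dimension count this is an isomorphism.
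In particular $\sigma$ is irreducible, so $\sigma=\sigma_1\otimes\sigma_2$.
The action on $V_X$ of the block diagonal elements of $N$ shows that $\Omega(\sigma_i)=\Omega_i$.

Conversely, let $\tau=\tau_1\otimes\tau_2$ with $\tau_i$ irreducible of class $\Omega_i$, and let $V$ be an irreducible constituent of $\Ind_P^G\tau$.
Then $\tau$ embeds in $V^U$ as a representation of $P$.
The restriction of $\psi_B$ to $P\cap N$ occurs in $\tau$ only if $B\in X$, so the image of $\tau$ lies in $(V_X)^U$.
Hence $V$ has class $\Omega$, and the previous paragraph gives $\tau\cong(V_X)^U$ and $V\cong\Ind_P^G\tau$.
Thus $\tau\mapsto\Ind_P^G\tau$ and $V\mapsto(V_X)^U$ are mutually inverse bijections.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
J.~D.~Adler and L.~Spice, \emph{Supercuspidal characters of reductive $p$-adic groups}, Amer. J. Math. \textbf{131} (2009), 1137--1210.

\bibitem{AOPS}
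A.-M.~Aubert, U.~Onn, A.~Prasad and A.~Stasinski, \emph{On cuspidal representations of general linear groups over discrete valuation rings}, Israel J. Math. \textbf{175} (2010), 391--420; arXiv:0706.0058.

\bibitem{Carayol}
H.~Carayol, \emph{Repr\'esentations cuspidales du groupe lin\'eaire}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{17} (1984), 191--225.

\bibitem{Chen}
Z.~Chen, \emph{Jordan induction for $\GL_n(\mathcal O)$}, arXiv:2609.35393.

\bibitem{CMO1}
T.~Crisp, E.~Meir and U.~Onn, \emph{A variant of Harish-Chandra functors}, arXiv:1607.04486.

\bibitem{CMO2}
T.~Crisp, E.~Meir and U.~Onn, \emph{An inductive approach to representations of general linear groups over compact discrete valuation rings}, arXiv:2005.05553.

\bibitem{Gallagher}
P.~X.~Gallagher, \emph{The number of conjugacy classes in a finite group}, Math. Z. \textbf{118} (1970), 175--179.

\bibitem{Green}
J.~A.~Green, \emph{The characters of the finite general linear groups}, Trans. Amer. Math. Soc. \textbf{80} (1955), 402--447.

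\bibitem{Hill}
G.~Hill, \emph{A Jordan decomposition of representations for $\GL_n(\mathcal O)$}, Comm. Algebra \textbf{21} (1993), 3529--3543.

\bibitem{HM}
R.~Howe, with the collaboration of A.~Moy, \emph{Harish-Chandra homomorphisms for $\mathfrak p$-adic groups}, CBMS Regional Conference Series in Mathematics, vol.~59, Amer. Math. Soc., 1985.

\bibitem{Kutzko}
P.~C.~Kutzko, \emph{On the restriction of supercuspidal representations to compact, open subgroups}, Duke Math. J. \textbf{52} (1985), 753--764.

\bibitem{Onn}
U.~Onn, \emph{Representations of automorphism groups of finite $\Oh$-modules of rank two}, Adv. Math. \textbf{219} (2008), 2058--2085.

\bibitem{OPS}
U.~Onn, A.~Prasad and P.~Singla, \emph{Representation zeta functions of groups of type $A_2$ in positive characteristic}, arXiv:2308.07073.

\end{thebibliography}

\end{document}
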